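# The Exact Rate of Convergence of Pseudospectral Optimal Control for General Nonlinear Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

Known convergence rates for pseudospectral (PS) optimal control require a smooth optimal solution, together with either coercivity or regularizing constraints in the discrete problem. We study the unregularized method, at $N$ Gauss, Radau or Lobatto nodes, for a general nonlinear system with a compact control set and a free endpoint. Nothing is assumed about the optimal solutions. We prove that the computed optimal cost $V_N$ converges to the true one, $V$, and that $N(V_N-V)$ always has a limit. The limit is the minimum of an explicit singular integral over the optimal solutions. It can be negative when the data are polynomial and the solution is unique and analytic. In that case the method is exactly of first order and the computed controls oscillate at every $N$ large enough. For a class of singular arcs, this happens unless a certain function is operator monotone. In contrast, if the Hamiltonian has a unique, nondegenerate interior minimizer along the optimal solutions, the same method is spectrally accurate, without coercivity or uniqueness.

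## 1. Introduction

A PS method replaces the state of an optimal control problem by a polynomial, enforces the dynamics at the nodes of a Gaussian quadrature rule, and passes the result to a nonlinear programming solver [5, 6]. These methods are widely used, and their reputation rests on the very fast convergence seen in smooth examples. Their theory has followed two lines.

The first line concerns global solutions and avoids second-order conditions. Convergence was proved for feedback linearizable systems in [8, 16] and for general systems in [9], under convergence hypotheses on the discrete solutions themselves. Kang [15] removed these hypotheses and obtained the first rate, roughly $N^{1-2m/3}$ for the optimal cost when the optimal trajectory has $m$ derivatives. His theorem applies to single-input systems in normal form. It also adds constraints on the Legendre coefficients of a derivative of the state, with bounds that depend on the unknown solution.

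The second line leaves the discretization unchanged. Hager, Rao and their collaborators [11, 12, 13] proved high-order rates for Gauss and Radau collocation near a sufficiently smooth local minimizer at which the Hamiltonian is strongly convex in the state and control.

Neither line says what the unregularized method does when the optimal control is bang-bang, singular, chattering or nonunique. Rates that need no regularity of the optimal control are known for one-step methods [23]. For collocation, computed controls are often seen to "ring" on singular arcs [2, Section 4.14], and this has motivated other transcriptions [19].

This paper contains three results.

- **Convergence (Theorem 1).** For every problem in our class, $|V_N-V|\le C/N$. Along subsequences, the discrete states and costates converge uniformly to those of an optimal solution.
- **The exact rate (Theorem 2).** The limit of $N(V_N-V)$ exists and is given by an explicit formula. It measures how much the optimizer can gain by using different controls at the even and the odd nodes. This is the main result.
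- **Spectral accuracy (Theorem 3).** A pointwise condition on the minimizer of the Hamiltonian gives a rate of arbitrarily high order. No condition on the second variation is needed.

Thus the regularization of [15] is not needed for regular problems in the schemes studied here, but it cannot simply be dropped for singular ones.

Several tools are borrowed. We use the transformed adjoint of [10], the rounding of relaxed controls [1, 20], a form of Goh's condition [7], and an approximate minimum principle of the kind studied in [18]. The passage to the limit follows the commutator argument of compensated compactness [22]. The new ingredient is that the error of the PS integration matrix behaves, at the highest frequency, like a weighted Hilbert transform divided by $N$.

Section 2 formulates the problem. Section 3 proves Theorems 1 and 2. Section 4 treats singular and regular problems, and Section 5 gives an example.

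## 2. Problem Formulation

**Problem B.** Find a measurable control $u:[-1,1]\to U$ that minimizes $J(u)=E(x(1))$ subject to
$$\dot x=f(x,u),\qquad x(-1)=x_0\in\mathbb R^n .$$

The set $U$ is a compact subset of a Euclidean space and need not be convex. We assume that $E$ is $C^2$ and that $f,f_x,f_{xx}$ are continuous and bounded on $\mathbb R^n\times U$. When the trajectories stay in a bounded set, boundedness is arranged by a cutoff. Running costs and explicit dependence on time are included by adding states. Let $V=\inf J$.

A *relaxed control* is a measurable family $\nu_t$ of probability measures on $U$. With $H(x,p,a)=p\cdot f(x,a)$, its state and costate solve
$$\dot x=\int H_p\,d\nu_t,\quad x(-1)=x_0,\qquad \dot p=-\int H_x\,d\nu_t,\quad p(1)=\nabla E(x(1)).$$
Along a given relaxed control we write
$$H(t,a)=H(x(t),p(t),a),\qquad \xi(t,a)=(H_p,H_x)(x(t),p(t),a)\in\mathbb R^{2n}.$$

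We use the following standard facts [24]. Relaxed controls are compact under weak convergence of the measures $\nu_t(da)\,dt$. This convergence extends to bounded integrands that are measurable in $t$ and continuous in $a$, and it implies uniform convergence of $x$ and $p$. The minimum of $J$ over relaxed controls is $V$. If $\nu$ is optimal, then $\nu_t$ is supported on the minimizers of $H(t,\cdot)$ for a.e. $t$.

Let $L_k$ be the Legendre polynomial of degree $k$. The nodes $t_1<\dots<t_N$ are the zeros of the polynomial $W$ in the table below. The quadrature weights are $w_j$, and $\lambda_j=L_{N-1}(t_j)$.

| nodes | $W$ | $q(t)$ | $w_j\lambda_j^2$ |
|---|---|---|---|
| Gauss | $L_N$ | $1$ | $2(1-t_j^2)/N^2$ |
| Radau | $L_N\pm L_{N-1}$ | $1\pm t$ | $(1\mp t_j)/N^2$ |
| Lobatto | $L_N-L_{N-2}$ | $1-t^2$ | $2/(N(N-1))$ |

The polynomial $q$ vanishes at those endpoints that are nodes. Let $\ell_j$ be the Lagrange basis, and let $I_Ny=\sum y_j\ell_j$. The following properties are classical [3], [17], [21, Sections 3.41 and 15.3].

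- **(Q1)** The weights are positive, and the rule is exact through degree $2N-3$. Moreover, $\int|I_Ny|^2\le\sum w_j|y_j|^2$. The sum $\sum w_j\lambda_j^2$ equals $2/(2N-1)$ for Gauss and Radau nodes and $2/(N-1)$ for Lobatto nodes.
- **(Q2)** Divide $[-1,1]$ into consecutive cells $\Delta_j$ of lengths $w_j$. Then $t_j$ belongs to the closure of $\Delta_j$.
- **(Q3)** We have $w_j\le C/N$, and $Nw_j/\sqrt{1-t_j^2}\to\pi$ uniformly for nodes in compact subsets of $(-1,1)$.

We identify a nodal vector $y$ with the step function equal to $y_j$ on $\Delta_j$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(-1,1)$, and adjoints are taken in this space. A matrix acts on $L^2$ by first taking cell averages, and it acts on vector-valued functions componentwise. Constants may depend on Problem B but not on $N$ or on the controls.

Let $\varepsilon_N=(-1)^j$ on $\Delta_j$. By (Q3),
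$$\sum_j|w_{j+1}-w_j|\to0,\qquad\text{and hence}\quad \varepsilon_N\rightharpoonup0. \tag{2.1}$$

**Problem B$^N$.** Find $\bar u\in U^N$ and a polynomial $x^N$ of degree at most $N$ that minimize $\bar J^N(\bar u)=E(x^N(1))$ subject to
$$x^N(-1)=x_0,\qquad \dot x^N(t_j)=f(x^N(t_j),\bar u_j),\quad 1\le j\le N .$$

Denote the optimal cost by $V_N$. With $\bar x_j=x^N(t_j)$ and $A_{jl}=\int_{-1}^{t_j}\ell_l$, the constraints become
$$\bar x=x_0+Af(\bar x,\bar u),\qquad x^N(1)=x_0+\sum_j w_jf(\bar x_j,\bar u_j).$$
The discrete costate is defined by
$$\bar p=\nabla E(x^N(1))+A^*H_x(\bar x,\bar p,\bar u). \tag{2.2}$$
Thus $w_j\bar p_j$ is the multiplier of the $j$th collocation equation.

**Remark 2.1.** For Gauss and Radau nodes, these are the methods of [6, 11, 12]. For Lobatto nodes, we use the integral form of the method. The differentiation-matrix form in [5, 15] also requires $\deg x^N\le N-1$. It is infeasible for some systems, such as $\dot x=x$ with $x_0\ne0$. Its feasible set is contained in ours, so our lower bounds for $V_N$ apply to it. We return to it in Section 5.

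## 3. Convergence Rate

**Theorem 1.** *The following hold for all sufficiently large $N$.*

*(i) Every $\bar u\in U^N$ determines a unique $x^N$ and a unique $\bar p$. If $x$ and $p$ are the true state and costate of the step control $\bar u$, then*
$$|x^N(1)-x(1)|\le C/N,\qquad \|x^N-x\|_\infty+\|\bar p-p\|_\infty\le CN^{-1/2}.$$

*(ii) For every relaxed control, with state $x$, there is $\bar u\in U^N$ such that $|x^N(1)-x(1)|\le C/N$.*

*Consequently, Problem B$^N$ has a solution, and $|V_N-V|\le C/N$. Every sequence of solutions has a subsequence whose states and costates converge uniformly to those of an optimal relaxed control.*

To state the main theorem, put $\rho(t)=(1-t^2)^{1/4}q(t)^{-1/2}$ and define
$$(\mathcal Ky)(t)=-\frac{q(t)\rho(t)}{\pi}\ \mathrm{p.v.}\!\int_{-1}^1\frac{\rho(s)\,y(s)}{t-s}\,ds . \tag{3.1}$$
This operator is bounded on $L^2$, because $q\rho=\sqrt{1-t^2}/\rho$ and $\rho^{-2}$ is an $A_2$ weight [14].

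Call a pair $(\nu^+,\nu^-)$ of relaxed controls a *splitting* if $\nu=(\nu^++\nu^-)/2$ is optimal. With $\xi$ evaluated along $\nu$, define $\mathbb R^n$-valued functions $\gamma,\beta$ and a number $Q$ by
$$(\gamma(t),\beta(t))=\frac12\int\xi(t,a)\,(\nu_t^+-\nu_t^-)(da),\qquad Q(\nu^+,\nu^-)=\langle\beta,\mathcal K\gamma\rangle .$$
A sequence of nodal controls $\bar u^N$ *generates* $(\nu^+,\nu^-)$ if
$$(1\pm\varepsilon_N(t))\,\delta_{\bar u^N(t)}\,dt\to\nu^\pm_t\,dt\quad\text{weakly}.$$
In other words, $\nu^+$ and $\nu^-$ are the limits of the controls at the even and the odd nodes. By (2.1), every sequence has a subsequence that generates a pair.

**Theorem 2.** *For every Problem B and each family of nodes,*
$$\lim_{N\to\infty}N\,(V_N-V)=\Lambda:=\min_{\text{splittings}}Q(\nu^+,\nu^-)\ \le\ 0 .$$
*Every pair generated by a subsequence of solutions of Problem B$^N$ is a splitting at which the minimum is attained.*

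**Remark 3.1.** Theorem 1 also covers a terminal constraint $\psi(x(1))=0$ with $\psi$ Lipschitz. Let $V(\delta)$ be the relaxed optimal cost under $|\psi|\le\delta$, and suppose $V(0)<\infty$. Impose $|\psi(x^N(1))|\le\delta_N$, where $\delta_N\ge C_1/N$ and $C_1$ is large enough. Then (i) and (ii) give
$$V(2\delta_N)-C/N\le V_N\le V(0)+C/N .$$

The proofs need seven lemmas. Let $A_0$ be the matrix of the midpoint rule: $(A_0y)_j=\int_{-1}^{\tau_j}y$, where $\tau_j$ is the midpoint of $\Delta_j$. Put
$$B=A-A_0,\qquad K_N=N\varepsilon_NB\varepsilon_N,$$
and let $T$ denote multiplication by $t$.

**Lemma 1.**

*(a) $\|B\|\le C/N$.*

*(b) In operator norm, $[T,K_N]\to[T,\mathcal K]$ and $K_N+K_N^*\to\mathcal K+\mathcal K^*$. Both limits have finite rank.*

*(c) The matrix $B+B^*$ annihilates the nodal values of polynomials of degree at most $N-3$. Also, $\|By\|_\infty+\|B^*y\|_\infty\le CN^{-1/2}\|y\|$.*

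*Proof.* For $\Psi\in H^1$ and a nodal vector $y$, let
$$e(\Psi,y)=\int\Psi\,I_Ny-\sum_l w_l\Psi(t_l)y_l .$$
Take the terms of degree at least $N-2$ in the Legendre series of $\Psi'$, and let $r$ be their primitive with $r(-1)=0$. Since $\int_{-1}^tL_k=(L_{k+1}-L_{k-1})/(2k+1)$, we have $\|r\|\le C\|r'\|/N$. By (Q2) and (Q3), the vector of nodal values of $r$ satisfies the same bound. The polynomial $\Psi-r$ has degree at most $N-2$, so $e(\Psi,y)=e(r,y)$ by (Q1). Writing $\mathbb P_k$ for the polynomials of degree at most $k$, we obtain
$$|e(\Psi,y)|\le\frac CN\operatorname{dist}_{L^2}(\Psi',\mathbb P_{N-3})\,\|y\|,\qquad \operatorname{dist}_{L^2}(\Psi,\mathbb P_{N-2})\le\frac CN\|\Psi'\| . \tag{3.2}$$

(a) For a nodal vector $z$, let $\Psi_1(t)=\sum_{t_j>t}w_jz_j$ and $\Psi_2(t)=\int_t^1z$. Then
$$\langle z,Ay\rangle=\int\Psi_1I_Ny,\qquad \langle z,A_0y\rangle=\sum_l w_l\Psi_2(\tau_l)y_l .$$
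On $\Delta_j$ we have $|\Psi_1-\Psi_2|\le w_j|z_j|$. Also, $|\Psi_2(\tau_j)-\Psi_2(t_j)|\le w_j|z_j|$. Hence
$$\langle z,By\rangle=e(\Psi_2,y)+O(\|z\|\|y\|/N),$$
and (3.2) proves (a).

(b) Let $T_N$ denote multiplication by the step function with values $t_j$. From $(t-t_l)\ell_l(t)=W(t)/W'(t_l)$ we get
$$(t_j-t_l)A_{jl}=\int_{-1}^1(t_j-t)_+\,\ell_l(t)\,dt+R_{jl},\qquad R_{jl}=\frac1{W'(t_l)}\int_{-1}^{t_j}W .$$
Also, $(t_j-t_l)(A_0)_{jl}=w_l(t_j-t_l)_+$. Therefore
$$\langle z,([T_N,B]-R)y\rangle=e(\Psi,y),\qquad \Psi(t)=\sum_jw_jz_j(t_j-t)_+ .$$
Here $\Psi'=-\Psi_1$ is within $C\|z\|/N$ of $-\Psi_2$ in $L^2$. By (3.2), $\Psi_2$ is within $C\|z\|/N$ of $\mathbb P_{N-3}$. A second use of (3.2) gives
$$\|[T_N,B]-R\|\le C/N^2 . \tag{3.3}$$

To compute $R$, use the identities
$$(1-t^2)L_k'=k(L_{k-1}-tL_k)=(k+1)(tL_k-L_{k+1}),\qquad \int_{-1}^tL_k=-\frac{(1-t^2)L_k'}{k(k+1)} .$$
At the nodes, $L_N$ equals $0$, $\mp\lambda_j$ and $t_j\lambda_j$ in the three cases. This gives the following values.

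| nodes | $w_j\lambda_jW'(t_j)$ | $\int_{-1}^{t_j}W$ |
|---|---|---|
| Gauss | $\frac2N$ | $-\frac1{N+1}\lambda_j$ |
| Radau | $\frac2N$ | $-\frac{2N}{N^2-1}q(t_j)\lambda_j$ |
| Lobatto | $\frac{2(2N-1)}{N(N-1)}$ | $-\frac{2N-1}{(N+1)(N-2)}q(t_j)\lambda_j$ |

Thus $R_{jl}=-c_Nq(t_j)\lambda_j\lambda_lw_l$, where $c_N$ tends to $\frac12$, $1$ and $\frac12$, respectively. The signs of $\lambda_j$ alternate, because those of $W'(t_j)$ do.

Let $\rho_N$ be the step function with values $(\pi Nc_N)^{1/2}|\lambda_j|$. By the table in Section 2 and (Q3), $\rho_N\to\rho$ on $(-1,1)$. By (Q1), $\|\rho_N\|^2$ tends to $\pi/2$, $\pi$ and $\pi$, respectively, which are the values of $\|\rho\|^2$. Hence $\rho_N\to\rho$ in $L^2$.

It follows that $N\varepsilon_NR\varepsilon_N$ converges in norm to the operator with kernel $-q(t)\rho(t)\rho(s)/\pi$. This operator is $[T,\mathcal K]$. Since $\|T-T_N\|\le C/N$ and $\|K_N\|\le C$, the first limit follows from (3.3).

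For the second limit, let $Y$ and $Z$ be the primitives of $I_Ny$ and $I_Nz$ that vanish at $-1$. Since $\langle y,(A_0+A_0^*)z\rangle=Y(1)Z(1)$,
$$\langle y,(B+B^*)z\rangle=\sum_jw_j(YZ)'(t_j)-\int(YZ)' .$$
This vanishes if $\deg I_Ny\le N-3$, which proves the first statement of (c).

The degree condition means $\sum y_l/W'(t_l)=\sum t_ly_l/W'(t_l)=0$, and $1/W'(t_l)$ is proportional to $w_l\lambda_l$. So the uniformly bounded self-adjoint operators $K_N+K_N^*$ have range in the span of $\rho_N$ and $T_N\rho_N$. Every subsequence therefore has a further subsequence that converges in norm. Its limit has a kernel $\rho(t)\rho(s)\sigma(t,s)$ with $\sigma$ a polynomial. Taking the commutator with $T$ and using the first limit gives
$$(t-s)\,\sigma(t,s)=-\bigl(q(t)-q(s)\bigr)/\pi .$$
This identifies the limit as $\mathcal K+\mathcal K^*$.

(c) It remains to prove the uniform bounds. Let $F(t)=\int_{-1}^t(I_Ny-y)$. Then $\|F'\|\le2\|y\|$ and $|(By)_j-F(t_j)|\le w_j|y_j|$. Together with (a), these imply $\|F\|\le C\|y\|/N$. Since $F(-1)=0$,
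$$\|F\|_\infty^2\le2\|F\|\,\|F'\|\le C\|y\|^2/N .$$
As $w_j|y_j|\le\sqrt{w_j}\,\|y\|$, the bound for $B$ follows. For $B^*$, write
$$B^*=N^{-1}\varepsilon_N(K_N+K_N^*)\varepsilon_N-B,$$
and use the description of the range above together with $\|\rho_N\|_\infty\le C\sqrt N$. ∎

Put $A'=A_0-B^*$. By Lemma 1(c), $A'$, like $A$, integrates polynomials of degree at most $N-3$ exactly.

**Lemma 2.** *Let $M$ be $A$, $A^*$ or $\operatorname{diag}(A,A')$. Fix $\kappa\ge1$, and let $N$ be large. If the maps $F_j$ are $\kappa$-Lipschitz, then $y=r+MF(y)$ has a unique solution for every nodal vector $r$. If $z=Md+r$ and $|d_j|\le\kappa|z_j|+e_j$, then $\|z\|\le C(\|r\|+\|e\|)$.*

*Proof.* By Lemma 1(a), $A$ and $A'$ differ from $y\mapsto\int_{-1}^ty$ by $O(1/N)$ in operator norm on step functions. In the equivalent norm $\|e^{-4\kappa t}y\|$, this integration operator has norm at most $1/(4\kappa)$. Hence $M$ has norm at most $1/(2\kappa)$ for large $N$, and both claims follow. For $A^*$, reverse time. ∎

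**Lemma 3.** *Theorem 1(i) holds. Moreover, let $(g(t),b(t))=\xi(t,\bar u(t))$, evaluated along the step control $\bar u$. Then, uniformly in $\bar u$,*
$$\bar J^N(\bar u)=J(\bar u)+\langle b,Bg\rangle+O(N^{-2}). \tag{3.4}$$

*Proof.* Existence and uniqueness follow from Lemma 2. Let $\bar g$ be the cell average of $g=\dot x$. On each cell, $x$ has three bounded derivatives. Thus
$$x(\tau_j)=x_0+(A_0\bar g)_j+O(N^{-2}),\qquad f(x(\tau_j),\bar u_j)=\bar g_j+O(N^{-2}).$$
Put $z_j=\bar x_j-x(\tau_j)$ and $d=f(\bar x,\bar u)-\bar g$. Then
$$z=Ad+Bg+O(N^{-2}),\qquad d_j=f_x(x(\tau_j),\bar u_j)z_j+O(|z_j|^2+N^{-2}).$$
Also, $|d_j|\le\kappa|z_j|+CN^{-2}$. Lemmas 1 and 2 give $\|z\|+\|d\|\le C/N$.

Let $Y(t)=\int_{-1}^td$. Then $Y(1)=x^N(1)-x(1)$, which is $O(1/N)$. Since $\|Ad-Y\|\le CN^{-2}$,
$$\dot Y=f_x(x,\bar u)(Y+Bg)+r,\qquad \|r\|_{L^1}\le CN^{-2}.$$
Differentiating $p\cdot Y$ and integrating gives $p(1)\cdot Y(1)=\langle b,Bg\rangle+O(N^{-2})$. This proves (3.4).

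The function $x^N-x$ vanishes at $-1$, has derivative bounded in $L^2$, and has $L^2$ norm $O(1/N)$. It is therefore $O(N^{-1/2})$ uniformly.

Finally, let $\bar b$ be the cell average of $b$. Put $z'_j=\bar p_j-p(\tau_j)$ and $d'=H_x(\bar x,\bar p,\bar u)-\bar b$. From (2.2),
$$z'=A^*d'+B^*b+O(1/N),\qquad |d'_j|\le\kappa|z_j'|+C|z_j|+C/N,$$
where the $O$ term is uniform in $j$. Lemma 2 gives $\|z'\|+\|d'\|\le C/N$. Lemma 1(c) then gives $\|z'\|_\infty\le CN^{-1/2}$. ∎

We next consider the continuous problem. Define a skew form on $\mathbb R^{2n}$ by
$$\Omega\bigl((g,b),(g',b')\bigr)=b'\cdot g-b\cdot g' .$$
A subspace is *isotropic* if $\Omega$ vanishes on it.

**Lemma 4.** *Let $\nu,\nu'$ be relaxed controls, and evaluate $H$ and $\xi$ along $\nu$. Put*
$$D(t)=\int_{-1}^t\!\int\xi(s,a)\,(\nu'_s-\nu_s)(da)\,ds,\qquad \epsilon=\|D\|_\infty .$$
*Then the two states, and the two costates, differ by $O(\epsilon)$ uniformly, and*
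$$J(\nu')-J(\nu)=\iint H(t,a)\,(\nu_t'-\nu_t)(da)\,dt+\frac12\int\Omega(D,\dot D)\,dt+O(\epsilon^2).$$

*Proof.* Write $D=(D_1,D_2)$, $z=x'-x$ and $y=z-D_1$. Then $|\dot y|\le C|z|$ and $y(-1)=0$. By Gronwall's inequality, $z$, $y$ and $\dot y$ are $O(\epsilon)$. The same argument, applied backward to $p'-p+D_2$, bounds the difference of the costates.

Taylor's formula gives
$$\frac d{dt}(p\cdot z)=p\cdot\dot D_1+\dot D_2\cdot(D_1+y)+O(\epsilon^2).$$
The first term on the right is $\int H\,d(\nu'_t-\nu_t)$. Integration by parts shows that
$$\int\dot D_2\cdot y=O(\epsilon^2),\qquad \int\dot D_2\cdot D_1=\frac12\int\Omega(D,\dot D)+O(\epsilon^2).$$
Since $J(\nu')-J(\nu)=p(1)\cdot z(1)+O(\epsilon^2)$, the lemma follows. ∎

**Lemma 5.** *Let $\nu$ be optimal. Then $\min_aH(t,a)$ is a constant $h_0$, and the following hold for a.e. $t$.*

*(a) $H(t,a)=h_0$ and $\partial_tH(t,a)=0$ for every $a\in\operatorname{supp}\nu_t$.*

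*(b) The span of $\{\xi(t,a):a\in\operatorname{supp}\nu_t\}$ is isotropic.*

*Proof.* Put $\bar\xi(t)=\int\xi\,d\nu_t$ and $h(t)=\min_aH(t,a)$. The function $h$ is Lipschitz. For a.e. $t$ and every $a$,
$$\partial_tH(t,a)=\Omega(\bar\xi(t),\xi(t,a)).$$
If $a\in\operatorname{supp}\nu_t$, then $H(\cdot,a)-h\ge0$ vanishes at $t$, so this derivative equals $\dot h(t)$. Averaging over $\nu_t$ gives $\dot h=\Omega(\bar\xi,\bar\xi)=0$. This proves (a). It also shows that $\Omega(\bar\xi,\xi(t,a))=0$ on the support.

Let $\tilde\xi=\xi-\bar\xi$, and let $v_i(t)=\int\tilde\xi_i\,\tilde\xi\,d\nu_t$ be the columns of its covariance matrix. They span the same space as the vectors $\tilde\xi(t,a)$ with $a\in\operatorname{supp}\nu_t$. It remains to show that $\Omega(v_i,v_j)=0$ a.e.

Let $s\in(-1,1)$ be a Lebesgue point of all the $v_i$. Fix a small $c>0$ and an integer $k\ge1$. On $[s,s+\delta]$, put
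$$\nu_t'=\bigl(1+c\,\tilde\xi_i\cos\theta\pm c\,\tilde\xi_j\sin\theta\bigr)\nu_t,\qquad\theta=2\pi k(t-s)/\delta,$$
and put $\nu_t'=\nu_t$ elsewhere. These are probability measures. The first term in Lemma 4 vanishes by (a). Furthermore, $\dot D=c(v_i\cos\theta\pm v_j\sin\theta)$ on $[s,s+\delta]$, so $\|D\|_\infty\le C\delta/k+o(\delta)$. Hence
$$0\le J(\nu')-J(\nu)=\pm\frac{c^2\delta^2}{4\pi k}\,\Omega(v_i(s),v_j(s))+O(\delta^2/k^2)+o(\delta^2).$$
Let $\delta\to0$ and then $k\to\infty$. ∎

For an optimal $\nu$, let $P(t)$ be the orthogonal projection onto the span in Lemma 5(b). It is measurable, being the projection onto the range of $\int\xi\xi^T\,d\nu_t$.

The form $N\langle b,Bg\rangle$ is not weakly continuous in general. The next lemma shows that isotropy is enough to pass to the limit.

**Lemma 6.** *Let $P(t)$ be a measurable family of orthogonal projections onto isotropic subspaces. Suppose that $\xi_N=(g_N,b_N)$ is bounded in $L^\infty$, that $\|(1-P)\xi_N\|\to0$, and that $\varepsilon_N\xi_N\rightharpoonup(\gamma,\beta)$. Then*
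$$N\langle b_N,Bg_N\rangle\to\langle\beta,\mathcal K\gamma\rangle .$$

*Proof.* Write $\zeta_N=\varepsilon_N\xi_N=(\gamma_N,\beta_N)$ and $\zeta=(\gamma,\beta)$. Then $P\zeta=\zeta$, and
$$N\langle b_N,Bg_N\rangle=\frac12\langle\beta_N,(K_N+K_N^*)\gamma_N\rangle+\frac12\int\Omega(K_N\zeta_N,\zeta_N).$$
By Lemma 1(b), the first term converges to the corresponding expression for $\mathcal K$ and $\zeta$.

For the second term, use the boundedness of $K_N$ and the identity $\Omega(P\,\cdot,P\,\cdot)=0$:
$$\int\Omega(K_N\zeta_N,\zeta_N)=\int\Omega(K_NP\zeta_N,P\zeta_N)+o(1)=\int\Omega([K_N,P]\zeta_N,P\zeta_N)+o(1).$$
Choose a polynomial matrix $P'$ with $\|P-P'\|_{L^2}\le\delta$. Since $\zeta_N$ is bounded in $L^\infty$, replacing $P$ by $P'$ inside the commutator changes the last integral by at most $C\delta$.

Now $[T^k,K_N]=\sum_{i=0}^{k-1}T^i[T,K_N]T^{k-1-i}$. By Lemma 1(b), $[K_N,P']$ therefore converges in norm to the finite-rank operator $[\mathcal K,P']$. The modified integral thus tends to $\int\Omega([\mathcal K,P']\zeta,P\zeta)$. The same steps, applied to $\mathcal K$ and $\zeta$, show that this is within $C\delta$ of $\int\Omega(\mathcal K\zeta,\zeta)$. Let $\delta\to0$. ∎

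**Lemma 7** (Bárány and Grinberg [1]). *Let $C_1,\dots,C_N$ be subsets of the unit ball of $\mathbb R^r$, each with $0$ in its convex hull. There are $c_j\in C_j$ such that $|c_1+\dots+c_k|\le2r$ for every $k$.*

We use the following consequence. Let $\mu_j$ be probability measures on $U$. Let $F_j:U\to\mathbb R^r$ be continuous, with $|F_j|\le C/N$ on $\operatorname{supp}\mu_j$. Then there are $\bar u_j\in\operatorname{supp}\mu_j$ such that
$$\Bigl|\sum_{j\le k}\Bigl(F_j(\bar u_j)-\int F_j\,d\mu_j\Bigr)\Bigr|\le \frac{4rC}{N}\qquad\text{for every }k. \tag{3.5}$$

*Proof of Theorem 1.* Part (i) is in Lemma 3. For (ii), let $\mu_j$ be the average of the given control $\nu$ over $\Delta_j$. Apply (3.5) with $F_j(a)=\int_{\Delta_j}\xi(t,a)\,dt$. Since $\xi$ is Lipschitz in $t$, the resulting step control has $\|D\|_\infty\le C/N$ in Lemma 4. That lemma and (i) prove (ii).

The discrete cost is continuous on $U^N$, so it has a minimizer. Parts (i) and (ii) give $|V_N-V|\le C/N$. By (i), the discrete minimizers form a minimizing sequence for $J$. The last statement follows from compactness and (i). ∎

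*Proof of Theorem 2.*

**Lower bound.** Take a subsequence of discrete minimizers $\bar u^N$ that generates a pair $(\nu^+,\nu^-)$. The step controls converge to $\nu=(\nu^++\nu^-)/2$, which is optimal by Theorem 1.

Let $\xi_N=(g_N,b_N)$ be the function of Lemma 3 for $\bar u^N$. The states and costates converge uniformly, so $\xi_N-\xi(\cdot,\bar u^N)\to0$ uniformly, where $\xi$ is evaluated along $\nu$. Hence $\varepsilon_N\xi_N\rightharpoonup(\gamma,\beta)$, and
$$\|(1-P)\xi_N\|^2\to\iint|(1-P(t))\xi(t,a)|^2\,\nu_t(da)\,dt=0 .$$
By Lemmas 3, 5 and 6, and because $J(\bar u^N)\ge V$,
$$N(V_N-V)=N\bigl(J(\bar u^N)-V\bigr)+Q(\nu^+,\nu^-)+o(1)\ \ge\ Q(\nu^+,\nu^-)+o(1). \tag{3.6}$$

**Upper bound.** Fix any splitting, and evaluate $H$, $\xi$ and $P$ along its optimal mean $\nu$. We construct nodal controls whose discrete cost is $V+(Q+o(1))/N$.

Group the cells into pairs $\Gamma=\Delta_{2i-1}\cup\Delta_{2i}$. If $N$ is odd, the last group is a single cell. On the left half of each $\Gamma$, take the average of $\nu^-$ over $\Gamma$. On the right half, take the average of $\nu^+$ over $\Gamma$. Average this control over each cell, and call the result $\mu^N$. As measures on $U$,
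$$\int_\Gamma\mu^N\,dt=\int_\Gamma\nu\,dt . \tag{3.7}$$
For a group of two cells, $\int_\Gamma\varepsilon_N\mu^N\,dt$ differs from $\frac12\int_\Gamma(\nu^+-\nu^-)\,dt$ by $O(|w_{2i}-w_{2i-1}|)$ in total variation. By (2.1), it follows that
$$\mu^N\to\nu,\qquad\varepsilon_N\mu^N\to\tfrac12(\nu^+-\nu^-)\qquad\text{weakly.} \tag{3.8}$$

Since $\nu^\pm\le2\nu$, on each $\Gamma$ the measure $\mu^N_t$ is at most twice the average of $\nu$ over $\Gamma$. Therefore $0\le H(t,a)-h_0\le C/N$ on $\operatorname{supp}\mu_t^N$, and
$$N\iint(H-h_0)\,d\mu_t^N\,dt\le2\iint N\max_{|t-s|\le C/N}\bigl(H(t,a)-h_0\bigr)\,\nu_s(da)\,ds\ \to\ 0 . \tag{3.9}$$
The convergence follows from Lemma 5(a) and dominated convergence.

Now apply (3.5) to the cell values of $\mu^N$, with
$$F_j(a)=\int_{\Delta_j}\Bigl(\xi,\ \varepsilon_N\xi,\ |(1-P)\xi|^2,\ N(H-h_0)\Bigr)(t,a)\,dt .$$
Let $\bar u^N$ be the resulting control, and let $D_N$ be the function of Lemma 4 for $\nu'=\delta_{\bar u^N}$. The four components of $F_j$, together with (3.7)–(3.9), give
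$$\|D_N\|_\infty\le\frac CN,\qquad\varepsilon_N\xi(\cdot,\bar u^N)\rightharpoonup(\gamma,\beta),\qquad\|(1-P)\xi(\cdot,\bar u^N)\|\to0, \tag{3.10}$$
$$\int\bigl(H(t,\bar u^N(t))-h_0\bigr)\,dt=o(1/N). \tag{3.11}$$

We claim that $\int\Omega(D_N,\dot D_N)=o(1/N)$. Since $P\bar\xi=\bar\xi$, we have $\|(1-P)\dot D_N\|\to0$. Choose a polynomial matrix $P'$ with $\|P-P'\|_{L^2}\le\delta$. By isotropy,
$$\Bigl|\int\Omega(P'D_N,\dot D_N)\Bigr|\le\frac{C\delta+o(1)}N .$$
For fixed $P'$, integration by parts gives
$$\Bigl|\int\Omega((1-P')D_N,\dot D_N)\Bigr|\le\frac CN\|(1-P')\dot D_N\|+O(N^{-2})\le\frac{C\delta+o(1)}N .$$
Since $\delta$ is arbitrary, the claim follows.

Lemma 4 and (3.11) now show that $J(\bar u^N)=V+o(1/N)$. Lemma 4 also shows that the state and costate of $\bar u^N$ converge uniformly to those of $\nu$. So (3.10) verifies the hypotheses of Lemma 6, and (3.4) gives
$$\limsup_{N\to\infty} N(V_N-V)\le Q(\nu^+,\nu^-). \tag{3.12}$$

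Finally, (3.12) holds for every splitting, and every subsequence has a further subsequence satisfying (3.6). Hence the limit exists and equals $\inf Q$, and the pairs in (3.6) attain the infimum. The choice $\nu^+=\nu^-$ shows that $\Lambda\le0$. ∎

## 4. Singular and Regular Problems

Theorem 2 has the following consequences for the computed costs and controls.

**Corollary 1.**

*(a) Suppose that, along every optimal relaxed control, $H(t,\cdot)$ has a unique minimizer for a.e. $t$. Then $V_N-V=o(1/N)$.*

*(b) Suppose $\Lambda<0$. Then no subsequence of discrete optimal controls converges in measure. There is $c>0$ such that, for all large $N$, every solution of Problem B$^N$ satisfies*
$$\sum_{j<N}w_j|\bar u_{j+1}-\bar u_j|\ge c .$$

*Proof.* In case (a), every optimal $\nu_t$ is a Dirac mass a.e. Every splitting then has $\nu^+=\nu^-$, and so $Q=0$.

If either claim in (b) failed, some subsequence of minimizers would generate a pair with $\nu^+=\nu^-$. For the second claim, this follows from (2.1) and the uniform continuity of the test functions. Theorem 2 would then give $\Lambda=0$. ∎

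Case (a) includes bang-bang problems whose switching functions vanish only on null sets. In case (b), the total variation of the computed control grows linearly with $N$. This ringing occurs in the global minimizers, so a better solver cannot remove it.

For single-input systems, the sign of $\Lambda$ is tied to Loewner's theorem [4]. That theorem says that a $C^1$ function $F$ on an open interval is operator monotone if and only if the kernel $(F(t)-F(s))/(t-s)$ is positive semidefinite. An operator monotone function is real analytic. It is either constant or has a strictly positive derivative.

**Corollary 2.** *Let $f=f_0(x)+uf_1(x)$ and $U=[-1,1]$. Along an optimal control $u$, put $g_1=f_1(x)$, $b_1=Df_1(x)^Tp$, and*
$$k(t,s)=\frac{q(t)\,b_1(t)\cdot g_1(s)-q(s)\,b_1(s)\cdot g_1(t)}{t-s}.$$
*Then*
$$\Lambda=-\frac1{2\pi}\max\iint k(t,s)\,\rho(t)\rho(s)\,\phi(t)\phi(s)\,ds\,dt, \tag{4.1}$$
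*where the maximum is over all optimal $u$ and all measurable $\phi$ with $|\phi|\le1-|u|$.*

*Suppose further that an optimal $u$ satisfies $|u|<1$ a.e. on an open interval $I$, and that $b_1(t)\cdot g_1(s)$ is independent of $s$ for $t,s\in I$. Put $S=q\,b_1\cdot g_1$. If $-S$ is not operator monotone on $I$, then $\Lambda<0$. The converse holds if $u$ is the only optimal control and $|u|=1$ a.e. outside $I$.*

*Proof.* Only the means $u\pm\phi$ of $\nu^\pm$ matter, and $(\gamma,\beta)=\phi\,(g_1,b_1)$. Symmetrizing the principal value in (3.1) gives (4.1). The kernel $k$ is bounded because $b_1$ and $g_1$ are Lipschitz.

Under the further hypothesis, $k(t,s)=(S(t)-S(s))/(t-s)$ on $I\times I$. Multiples of the functions $\rho\phi$, with $\phi$ admissible and supported in $I$, are dense in $L^2(I)$. So $\Lambda=0$ implies that $-k$ is positive semidefinite on $I$.

Mollification of $S$ averages translates of this kernel. By Loewner's theorem, the mollifications of $-S$ are operator monotone on compact subintervals, and so is their limit $-S$. The converse follows from Loewner's theorem and (4.1). ∎

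The hypothesis on $b_1(t)\cdot g_1(s)$ holds for the normal form
$$\dot x_1=x_2,\quad\dots,\quad\dot x_r=F(x)+u$$
with running cost $F_0(x)+uF_1(x)$. In that case $S(t)=q(t)\,\partial F_1/\partial x_r\,(x(t))$. On a singular arc of such a problem, the method is exactly of first order unless $S$ is constant, or is analytic with a strictly negative derivative.

We now turn to regular problems. The next theorem allows several optimal solutions and a degenerate second variation.

**Theorem 3.** *Suppose that, along every optimal relaxed control and for every $t\in[-1,1]$, the function $H(t,\cdot)$ has a unique minimizer over $U$. Suppose that this minimizer is interior and has a positive definite Hessian. If $f$ is $C^{m+1}$ in $(x,u)$ near the optimal state-control values, where $m\ge1$, then*
$$|V_N-V|\le CN^{-m}.$$
*If $f$ is real analytic there, then $|V_N-V|\le Ce^{-cN}$ for some $c>0$.*

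*Proof.* The values $(x(t),p(t))$ of all optimal solutions form a compact set $Z$. By compactness and the implicit function theorem, there are a neighborhood $\mathcal O$ of $Z$ and $\delta>0$ with the following properties. For $(x,p)\in\mathcal O$, the minimizer $u_*(x,p)$ of $H$ is unique and of class $C^m$. Moreover, every $a\in U$ with $H\le\min H+\delta$ is interior, and $u_*$ is the only critical point among these $a$.

Let $\bar u$ solve Problem B$^N$. By Theorem 1, the distances from the points $(\bar x_j,\bar p_j)$ to $Z$ tend to zero uniformly in $j$. We first show that $\bar u_j=u_*(\bar x_j,\bar p_j)$.

Replace the single value $\bar u_j$ by $a\in U$. Let $z$ and $d$ be the resulting changes in $\bar x$ and $f(\bar x,\bar u)$. Then $z=Ad$, and $x^N(1)$ changes by $z_*=\int d$. If $y$ is bounded and supported on $\Delta_j$, Lemma 1 gives
$$\|Ay\|\le C\bigl(w_j+\sqrt{w_j}/N\bigr).$$
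Lemma 2 therefore gives
$$\|z\|^2+|z_*|^2\le Cw_j/N,\qquad |z_j|\le CN^{-1/2}.$$
By (2.2),
$$\nabla E(x^N(1))\cdot z_*=\langle\bar p,d\rangle-\langle H_x(\bar x,\bar p,\bar u),z\rangle .$$
Taylor's formula now shows that the discrete cost changes by
$$w_j\bigl[H(\bar x_j,\bar p_j,a)-H(\bar x_j,\bar p_j,\bar u_j)+O(N^{-1/2})\bigr].$$
This change is nonnegative, so $\bar u_j$ minimizes $H$ to within $\delta$ for large $N$. In particular, it is interior. The same adjoint identity gives $\partial\bar J^N/\partial\bar u_j=w_jH_u$, which must vanish. Hence $\bar u_j=u_*(\bar x_j,\bar p_j)$.

Let $G=(H_p,-H_x)$, evaluated at $u_*$. Multiply $G$ by a cutoff that equals one near $Z$, so that it is globally Lipschitz and $C^m$. Since $A^*y=\int y-A'y$, the vector $\bar X=(\bar x,\bar p)$ satisfies
$$\bar X=(x_0,p_-)+\operatorname{diag}(A,A')\,G(\bar X),\qquad p_-=\nabla E(x^N(1))+\sum_jw_jH_x(\bar x_j,\bar p_j,\bar u_j).$$
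Let $X$ solve $\dot X=G(X)$ with $X(-1)=(x_0,p_-)$. By Theorem 1, the distance from $p_-$ to the set of optimal initial costates tends to zero. The optimal pairs $(x,p)$ solve the same differential equation. Thus, for large $N$, $X$ stays in the region where the cutoff equals one. Its first component $\tilde x$ is then an admissible trajectory, so $E(\tilde x(1))\ge V$.

The functions $\dot X$ are uniformly bounded in $C^m$. By Jackson's theorem, they are uniformly within $CN^{-m}$ of $\mathbb P_{N-3}$. The matrices $A$ and $A'$ are bounded and exact on that space. So the nodal values of $X$ satisfy the equation for $\bar X$ with an error of $O(N^{-m})$ in $L^2$. Lemma 2 and the quadrature formula for $x^N(1)$ give
$$|x^N(1)-\tilde x(1)|\le CN^{-m}.$$
Hence $V_N\ge V-CN^{-m}$.

For the reverse inequality, an optimal control $u_*(x(t),p(t))$ is $C^m$. Use its nodal values in Problem B$^N$ and apply the same consistency estimate.

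In the analytic case, the functions $\dot X$ extend, with a uniform bound, to a fixed complex neighborhood of $[-1,1]$. Their polynomial approximation errors are then $O(e^{-cN})$. ∎

## 5. An Example

Let $\dot x=u$, $x(-1)=0$ and $|u|\le1$. Consider the two costs
$$J_\pm=\int_{-1}^1\bigl[x^2\pm(x^2+2txu)\bigr]\,dt\ \mp\ x(1)^2 .$$
Because $x^2+2txu=\frac d{dt}(tx^2)$, both equal $\int x^2\,dt$. The unique optimal solution is $x=u=0$, and $V=0$. After time and the running cost are added as states, Corollary 2 applies with $S(t)=\pm2t\,q(t)$.

For Gauss nodes, $k=\pm2$. Thus $\Lambda=0$ for $J_-$, while for $J_+$,
$$\lim_{N\to\infty}NV_N=-\frac1\pi\Bigl(\int_{-1}^1(1-t^2)^{1/4}\,dt\Bigr)^2\approx-0.97 .$$
For Radau and Lobatto nodes, $S$ is nonconstant and has an interior critical point. Hence $\Lambda<0$ for both costs. Whenever $\Lambda<0$, the computed controls fail to converge to the optimal control $u=0$.

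The differentiation-matrix form of the Lobatto method has the same defect. Use $M+1$ nodes and states of degree $M$, and consider
$$J_-=x(1)^2-2\int txu\,dt .$$
Take $u$ to be the Chebyshev polynomial of degree $M-1$. This control is feasible, and $x=O(1/M)$, so its true cost is $O(M^{-2})$.

The polynomial $txu$ has degree $2M$ and leading coefficient $4^{M-2}/M$. On a monic polynomial of degree $2M$, the Lobatto rule exceeds the integral by
$$\frac{M+1}{M}\,\|\hat L_M\|^2\sim\pi4^{-M},$$
where $\hat L_M$ is the monic Legendre polynomial. The discrete cost of this control is therefore
$$-\frac{\pi+o(1)}{8M}.$$
Together with Remark 2.1 and Theorem 1, this shows that the optimal cost of that scheme converges at exactly first order. Bounds on the nodal states and controls alone thus cannot give the high-order rate of [15].

## 6. Conclusions

For general nonlinear systems with compact control sets, the unregularized PS method converges with no assumption on the optimal solutions. The error in its optimal cost is $\Lambda/N+o(1/N)$, where $\Lambda$ is computed from the continuous problem. Smoothness of the optimal solution does not by itself give high order. A nondegenerate interior minimum of the Hamiltonian gives spectral accuracy, whereas a singular arc can reduce the order to one and force the computed controls to oscillate.

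These results concern global minimizers of the discrete problem. We have not determined the exact constant under terminal or path constraints, or the exact order in the nonsmooth cases where $\Lambda=0$.
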